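\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hdel}{\tilde{\nabla}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Ricci-DeTurck flow under a Morrey-type condition]{A Short Construction of the Ricci-DeTurck Flow under a Morrey-type Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Liu on existence, smoothing and uniqueness for the Ricci-DeTurck flow from a bi-Lipschitz metric whose gradient satisfies a Morrey-type bound. We mollify the initial metric at scale $\sqrt t$ and correct the resulting family to a solution by one contraction. The only parabolic tools are the scalar maximum principle and classical linear Schauder theory.
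\end{abstract}

\maketitle

\section{Introduction}

A family of Riemannian metrics on a manifold $M^n$ is a Ricci flow if $\partial_tg=-2\Ric(g)$. This equation, due to Hamilton \cite{Ham82}, is invariant under diffeomorphisms and hence is not strictly parabolic. DeTurck \cite{DeT} broke the invariance by fixing a background metric $h$, with connection $\hdel$ and Christoffel symbols $\tilde\Gamma$, and passing to the Ricci-DeTurck $h$-flow
\[
\partial_tg=-2\Ric(g)+\mathcal L_Wg,\qquad W^k=g^{ij}(\Gamma^k_{ij}-\tilde\Gamma^k_{ij}).
\]
By a computation of Shi \cite{Shi}, this system has the form
\begin{equation}\label{eq:flow}
\begin{split}
\partial_tg&=g^{ij}\hdel_i\hdel_jg+F(g),\\
F(g)&=g^{-1}*g*\Rm(h)+g^{-1}*g^{-1}*\hdel g*\hdel g,
\end{split}
\end{equation}
where $*$ denotes a universal linear combination of contractions by $h$. We will use nothing about the flow beyond \eqref{eq:flow}.

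Shi \cite{Shi} solved the flow from complete metrics of bounded curvature, and many authors have since allowed rougher data. Metrics uniformly close to a smooth one were treated by Simon \cite{Sim}, and then, through heat kernel estimates and fixed point arguments, by Koch--Lamm \cite{KL} on $\mathbb R^n$, Burkhardt-Guim \cite{BG} on closed manifolds and Cai--Wang \cite{CW} on complete manifolds. Chow \cite{Chow} treated H\"older continuous metrics on closed manifolds. Lamm--Simon \cite{LS} considered bi-Lipschitz $W^{2,2}$ metrics in dimension four, and Chu--Lee \cite{CL} considered bi-Lipschitz metrics whose gradient is locally small in $L^n$. The purpose of this work is to give a simpler proof of the following result of Lee and Liu \cite[Theorem 1.1]{LL}.

\begin{theorem}\label{thm:main}
Let $(M^n,h)$ be complete, with $\sup_M|\hdel^i\Rm(h)|<\infty$ for all $i\ge0$. Let $g_0$ be a $C^0_{loc}\cap W^{1,1}_{loc}$ metric and $\Sigma\subseteq M$ a closed set. Assume that for some $\Lambda_0>1$, $p\geq1$ and $L_0,\delta,r_0>0$:
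\begin{enumerate}[(i)]
\item $g_0$ is smooth outside $\Sigma$;
\item $\Lambda_0^{-1}h\le g_0\le\Lambda_0h$;
\item $\displaystyle\fint_{B(x,r)}|\hdel g_0|^p\,d\mu_h\le L_0r^{-p+\delta}$ whenever $x\in M$ and $0<r<r_0$.
\end{enumerate}
Put $\gamma=\min\{\delta/p,3\}$. Then \eqref{eq:flow} has a smooth solution $g(t)$ on $M\times(0,T]$, where $T=T(n,\Lambda_0,L_0,p,\delta,r_0,h)>0$, such that:
\begin{enumerate}[(a)]
\item $\sup_M|\hdel^kg(t)|\le B_k\,t^{-(k-\gamma)/2}$ for all $k\ge1$ and $t\in(0,T]$, with $B_k=B_k(n,k,\Lambda_0,L_0,p,\delta,r_0,h)$;
\item $g(t)\to g_0$ uniformly on $M$ as $t\to0$;
\item $g(t)\to g_0$ in $C^\infty_{loc}(M\setminus\Sigma)$ as $t\to0$.
\end{enumerate}
Any smooth solution which tends to $g_0$ in $C^0_{loc}$ and satisfies (a), with any constants, coincides with $g(t)$ while both are defined.
\end{theorem}

In \cite{LL}, which we quote in its 2024 arXiv version, $\Sigma$ is compact, $g_0\in W^{1,2}_{loc}$, and (a) is written with $\delta/p$ in place of $\gamma$. The two exponents differ only when $\delta>3p$. In that degenerate range $g_0$ is parallel and the estimate with $\delta/p$ is false in general; see Remark \ref{rem:sharp}. No lower bound on the injectivity radius is assumed.

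The proof in \cite{LL} obtains a gradient bound by passing to the Ricci flow and invoking the Gaussian estimate of Bamler--Cabezas-Rivas--Wilking \cite{BCW} inside a continuity argument. It also uses Bernstein--Shi estimates, the existence theory for smooth data, two approximations of $g_0$, and regularity and uniqueness results from \cite{BG,CL}. We need none of these. Let $\bar g(t)$ be $g_0$ mollified at scale $\sqrt t$, and let $\alpha=\min\{\delta/p,1\}$. By the Poincar\'e inequality, $\bar g$ solves \eqref{eq:flow} up to an error of size $t^{\alpha/2-1}$. This is integrable in time, so the maximum principle bounds the necessary correction by $Ct^{\alpha/2}$, and interior estimates at scale $\sqrt t$ bound its derivatives.

The closest earlier argument is that of Chow \cite{Chow}, who also runs a contraction in time-weighted H\"older spaces. His main step is a linear theory for H\"older initial values, built from estimates of fundamental solutions and a parametrix. Subtracting $\bar g$ makes the initial value zero, and this step is then replaced by the few lines proving Proposition \ref{prop:linear}. The device of combining a barrier with interior estimates is classical, see \cite[Section 6.5]{GT} for the elliptic case. Our mollifier is a tensor version of that of Greene--Wu \cite{GW}, and we deal with collapsing by counting preimages under the exponential map, as in Cheeger--Gromov--Taylor \cite{CGT}.

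Section \ref{sec:est} contains the linear estimates. In Section \ref{sec:exist} we construct $\bar g$ and prove Theorem \ref{thm:main}.

\section{A-priori estimates}\label{sec:est}

Throughout, $h$ is as in Theorem \ref{thm:main} and $\alpha=\min\{\delta/p,1\}$. Norms and the balls $B(x,r)$ refer to $h$, while $\BB_r\subset\mathbb R^n$ is the Euclidean ball about $0$. Constants $C$ may change between lines, and never depend on $x$, $r$ or $T$. For a family of metrics $a(t)$, we consider the operator on symmetric $2$-tensors and on functions given by
\[
\Box_a=\partial_t-a^{ij}\hdel_i\hdel_j.
\]
For an integer $m\ge0$, let $\mathcal C^m$ be the parabolic H\"older space $C^{\ell,\ell/2}$ with $\ell=m+\frac12$. Put $Q=\BB_1\times[\frac12,1]$ and $Q'=\BB_2\times[\frac14,1]$.

We take three classical facts for granted. The first follows from the Jacobi equation \cite{Eic}, \cite[Section 4]{Ham95}. The other two are the Schauder theory of linear systems \cite{Fri}, \cite[Chapter VII, \S10]{LSU}, which carries over to tensor bundles through coordinate patches.
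\begin{enumerate}[(A)]
\item There is $\rho\in(0,1]$ such that, for every $x\in M$ and every isometric identification $T_xM=\mathbb R^n$, the map $\exp_x$ is a local diffeomorphism on $\BB_\rho$ with $\frac12g_{euc}\le\exp_x^*h\le2g_{euc}$. Each derivative of the components of $\exp_x^*h$ is bounded on $\BB_\rho$, uniformly in $x$.
\item If a vector-valued $U\in\mathcal C^{m+2}(Q')$ solves $\partial_sU-a^{ij}\partial_i\partial_jU+b^i\partial_iU+cU=f$, with scalar uniformly elliptic $a^{ij}$ and matrix-valued $b^i,c$, then
\[
\|U\|_{\mathcal C^{m+2}(Q)}\le C\big(\|f\|_{\mathcal C^m(Q')}+\sup\nolimits_{Q'}|U|\big).
\]
Here $C$ depends on $m$, the dimensions, the ellipticity, and the $\mathcal C^m(Q')$ norms of the coefficients.
\item Let $\Omega\subseteq M$ be a compact domain with smooth, possibly empty, boundary. If $a,f\in\mathcal C^m(\Omega\times[t_0,T])$ and $f$ vanishes near $t=t_0$, then $\Box_au=f$ has a solution in $\mathcal C^{m+2}(\Omega\times[t_0,T])$ vanishing on the parabolic boundary.
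\end{enumerate}

\subsection{Weighted norms}
For a time-dependent tensor $u$, let $u_{x,r}(y,s)$ be the array of components of $\exp_x^*u$ at the point $ry$ and time $r^2s$. We write $O(r^\beta)$ for a function each of whose derivatives, including the zeroth, is bounded by a constant times $r^\beta$. By (A), $H=h_{x,r}$ equals $g_{euc}+O(r)$ on $\BB_{10}$ when $10r\le\rho$. By the geodesic equation and the inverse function theorem, there is $T_0(n,h)\in(0,\rho^2/100]$ such that for $r^2\le T_0$ and $y\in\BB_2$, the exponential map $\Psi_y$ of $H$ at $y$ is a diffeomorphism of $\BB_3$ onto a set containing $y+\BB_2$, and
\begin{equation}\label{eq:exp}
\Psi_y(v)=y+v+O(r),\qquad\Psi_y^{-1}(z)=z-y+O(r)
\end{equation}
jointly in both variables. We always assume $T\le T_0$.

For $\beta\in\mathbb R$, let $X^\beta_m$ be the Banach space of tensors on $M\times(0,T]$, of a given type, with
\[
\|u\|_{m,\beta}:=\sup\,r^{-\beta}\|u_{x,r}\|_{\mathcal C^m(Q)}<\infty.
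\]
The supremum is over all $0<r\le\sqrt T$, $x\in M$ and orthonormal bases of $T_xM$. Using $Q'$ in place of $Q$ changes the norm by a bounded factor. Indeed, up to a linear change of basis the $\Psi_y$ are the transition maps between nearby charts, so by \eqref{eq:exp} one can cover $Q'$ by uniformly overlapping copies of $Q$ at scales between $r/\sqrt2$ and $r$.

If $\tilde\Gamma$ denotes the Christoffel symbols of $\exp_x^*h$, then
\begin{equation}\label{eq:der}
(\hdel u)_{x,r}=r^{-1}\partial u_{x,r}+\tilde\Gamma(ry)*u_{x,r},\qquad(\partial_tu)_{x,r}=r^{-2}\partial_su_{x,r}.
\end{equation}
The following rules are now immediate, and will be used freely:
\begin{gather*}
|u(t)|\le Ct^{\beta/2}\|u\|_{0,\beta},\qquad\|u\|_{m,\beta}\le T^{\sigma/2}\|u\|_{m,\beta+\sigma}\quad(\sigma\ge0),\\
\|\hdel u\|_{m,\beta-1}\le C\|u\|_{m+1,\beta},\qquad\|\partial_tu\|_{m,\beta-2}\le C\|u\|_{m+2,\beta},\\
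\|u*v\|_{m,\beta+\beta'}\le C\|u\|_{m,\beta}\|v\|_{m,\beta'}.
\end{gather*}
Also, $X^0_m$ contains every tensor that is bounded together with all its derivatives, such as $\Rm(h)$. If $a\ge\Lambda^{-1}h$ and $\|a\|_{m,0}\le\Lambda$, then $\|a^{-1}\|_{m,0}\le C(n,m,\Lambda)$.

\subsection{The linear equation}
We start with a uniqueness statement, which will serve for both the linear and the nonlinear problem. We say that $u$ \emph{starts from zero} if it is bounded and continuous on $M\times[0,T]$, is $C^2$ in space and $C^1$ in time for $t>0$, and $u(0)=0$.

\begin{lemma}\label{lem:unique}
Suppose $\Lambda^{-1}h\le a(t)\le\Lambda h$, $u$ starts from zero, and
\[
|\Box_au|\le\Lambda\big(t^{(\alpha-1)/2}|\hdel u|+t^{\alpha/2-1}|u|\big).
\]
Then $u\equiv0$.
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(\BB_\rho)$ with $\phi(0)=1$, and pull everything back by $\exp_x$. By (A), Young's inequality and $t\le1$,
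\begin{align*}
\Box_a(\phi^2|u|^2)&\le-2\Lambda^{-1}\phi^2|\hdel u|^2+Ct^{(\alpha-1)/2}|\phi||u||\hdel u|+Ct^{\alpha/2-1}|u|^2\\
&\le Ct^{\alpha/2-1}|u|^2.
\end{align*}
Suppose $u(t_0)=0$, and let $S=\sup_{M\times[t_0,t_1]}|u|^2$. Since $x$ is arbitrary, the maximum principle on $\BB_\rho$ gives $S\le C(t_1-t_0)^{\alpha/2}S$. Thus $S=0$ if $t_1-t_0$ is below a fixed positive number, and finitely many such steps cover $[0,T]$.
\end{proof}

\begin{proposition}\label{prop:linear}
Suppose $\beta>0$, $a(t)\ge\Lambda^{-1}h$ and $\|a\|_{m,0}\le\Lambda$. Then $\Box_a:X^\beta_{m+2}\to X_m^{\beta-2}$ is an isomorphism, and
\[
\|u\|_{m+2,\beta}\le C(n,h,m,\beta,\Lambda)\,\|\Box_au\|_{m,\beta-2}.
\]
Moreover, if $u$ starts from zero and $\Box_au\in X_m^{\beta-2}$, then $u\in X^\beta_{m+2}$.
\end{proposition}

\begin{proof}
Elements of $X^\beta_{m+2}$ start from zero. So by Lemma \ref{lem:unique} it suffices, given $\|f\|_{m,\beta-2}\le1$, to find one solution of $\Box_au=f$ with $\|u\|_{m+2,\beta}\le C$.

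Exhaust $M$ by smooth compact domains $\Omega_l$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. By (C), solve $\Box_au_l=\chi(lt)f$ on $\Omega_l\times[1/l,T]$ with zero data on the parabolic boundary. For $\varepsilon>0$, the Cauchy--Schwarz inequality gives
\[
\Box_a\sqrt{|u_l|^2+\varepsilon}\le|\Box_au_l|\le Ct^{\beta/2-1}.
\]
Since $\beta>0$, applying the maximum principle and letting $\varepsilon\to0$ yields $|u_l|\le Ct^{\beta/2}$.

Fix $x$ and $r$. For large $l$, \eqref{eq:der} shows that $(u_l)_{x,r}$ solves on $Q'$ a system as in (B), with uniformly controlled coefficients and right-hand side $r^2f_{x,r}$. Hence $\|(u_l)_{x,r}\|_{\mathcal C^{m+2}(Q)}\le Cr^\beta$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally to the required solution.
\end{proof}

\section{Short-time existence}\label{sec:exist}

From now on $g_0$ is as in Theorem \ref{thm:main}, $3\sqrt T<r_0$, and constants may depend on $n,\Lambda_0,L_0,p,\delta,r_0,h$. We first construct the approximate solution.

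\begin{lemma}\label{lem:mollify}
There is a smooth family of metrics $\bar g(t)$, $t\in(0,T]$, such that $(2\Lambda_0)^{-1}h\le\bar g(t)\le2\Lambda_0h$, $|\bar g(t)-g_0|\le Ct^{\alpha/2}$, and for every $m$,
\begin{equation}\label{eq:gbar}
\|\bar g\|_{m,0}+\|\hdel\bar g\|_{m,\alpha-1}+\|\partial_t\bar g\|_{m,\alpha-2}\le C_m.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta(|v|)$ be a smooth non-negative function with compact support in $\BB_1$ and integral one, and put $\eta_t(\lambda)=t^{-n/2}\eta(\lambda/\sqrt t)$. Regarding $(\exp_x^*g_0)(v)$ as a bilinear form on $T_xM$, define
\[
\bar g(x,t)=\int_{T_xM}\eta_t(|v|)\,(\exp_x^*g_0)(v)\,dv.
\]
The two-sided bound follows from (ii) and (A). By continuity, $\bar g(t)\to g_0$ pointwise, so the bound on $\bar g(t)-g_0$ will follow by integrating $\partial_t\bar g$. It remains to prove smoothness and \eqref{eq:gbar}. Fix $x$ and $r\le\sqrt T$, and write $G=(g_0)_{x,r}$, $H=h_{x,r}$ and $R=3r$.

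We first lift (iii) to $T_xM$. Let $N_R(z)$ be the number of preimages of $z$ in $\BB_R$ under $\exp_x$. Any $z,z'\in B(x,R)$ are joined by a path of length less than $2R$. By the Gauss lemma, this path lifts into $\BB_{3R}$ from each preimage of $z$ in $\BB_R$, and distinct lifts have distinct endpoints. So $N_R(z)\le N_{3R}(z')$. Integrating in $z'$ gives $N_R(z)\,\mu_h(B(x,R))\le CR^n$. By the area formula, H\"older's inequality and (iii),
\[
\fint_{\BB_R}|\hdel g_0|\circ\exp_x\le C\fint_{B(x,R)}|\hdel g_0|\,d\mu_h\le Cr^{\alpha-1}.
\]
Let $c$ be the mean of $G$ on $\BB_3$, so that $|c|\le C$. The Euclidean Poincar\'e inequality and \eqref{eq:der} now give
\begin{equation}\label{eq:osc}
\int_{\BB_3}|G-c|\le C\int_{\BB_3}|\partial G|\le Cr^\alpha.
\end{equation}

The definition of $\bar g$ commutes with local isometries and with parabolic scaling. Hence, for $(y,s)\in Q$,
\begin{align*}
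\bar g_{x,r}(y,s)&=\int\eta_s(|v|_{H(y)})\,(\Psi_y^*G)(v)\sqrt{\det H(y)}\,dv\\
&=\int_{\BB_3}\big(\eta_s(|z-y|)\,\mathrm{Id}+O(r)\big)G(z)\,dz.
\end{align*}
Here we substituted $z=\Psi_y(v)$, and used \eqref{eq:exp} and $H=g_{euc}+O(r)$. In the last integral all derivatives in $(y,s)$ fall on the smooth kernel. Therefore $\bar g$ is smooth and, as $G$ is bounded, \eqref{eq:osc} implies
\[
\bar g_{x,r}(y,s)-c=\int_{\BB_3}\eta_s(|z-y|)\,(G(z)-c)\,dz+O(r)=O(r^\alpha).
\]
By \eqref{eq:der}, this proves \eqref{eq:gbar}.
\end{proof}

Write \eqref{eq:flow} as $\cE(g)=0$, where $\cE(g)=\Box_gg-F(g)$. For two families of metrics with difference $w=g-\hat g$, the identity $g^{-1}-\hat g^{-1}=-g^{-1}w\hat g^{-1}$ gives
\begin{equation}\label{eq:diff}
\cE(g)-\cE(\hat g)=\Box_gw+A_1*\hdel w+A_0*w.
\end{equation}
Up to factors $g^{\pm1}$ and $\hat g^{\pm1}$, each term of $A_1$ is $\hdel g$ or $\hdel\hat g$, and each term of $A_0$ is $\hdel^2\hat g$, $\hdel\hat g*\hdel\hat g$ or $\Rm(h)$. Consequently, if both metrics are bounded below by $\Lambda^{-1}h$ and satisfy $\|\cdot\|_{m,0}+\|\hdel\,\cdot\,\|_{m+1,\alpha-1}\le\Lambda$, then
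\begin{equation}\label{eq:A}
\|A_1\|_{m,\alpha-1}+\|A_0\|_{m,\alpha-2}\le C(m,\Lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence and (b).} By \eqref{eq:gbar}, $\|\cE(\bar g)\|_{0,\alpha-2}\le C$. Let $\Box_{\bar g}^{-1}:X_0^{\alpha-2}\to X_2^\alpha$ be the inverse given by Proposition \ref{prop:linear}, and set
\[
\Phi(u)=u-\Box_{\bar g}^{-1}\cE(\bar g+u).
\]
Then $\|\Phi(0)\|_{2,\alpha}\le K$ for some $K$ independent of $T$. Let $u,\hat u$ lie in the closed ball of radius $2K$ in $X_2^\alpha$, and put $g=\bar g+u$, $\hat g=\bar g+\hat u$ and $w=u-\hat u$. For small $T$, both $g$ and $\hat g$ lie between $(4\Lambda_0)^{-1}h$ and $4\Lambda_0h$, and \eqref{eq:A} holds with $m=0$. By \eqref{eq:diff},
\[
\Box_{\bar g}\big(\Phi(u)-\Phi(\hat u)\big)=(g^{ij}-\bar g^{ij})\hdel_i\hdel_jw-A_1*\hdel w-A_0*w.
\]
Since $\|g^{-1}-\bar g^{-1}\|_{0,\alpha}\le C$, each term on the right has norm at most $C\|w\|_{2,\alpha}$ in $X_0^{2\alpha-2}$. Hence
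\[
\|\Phi(u)-\Phi(\hat u)\|_{2,\alpha}\le CT^{\alpha/2}\|u-\hat u\|_{2,\alpha}.
\]
Fix $T$ with $CT^{\alpha/2}\le\frac12$. Then $\Phi$ is a contraction of the ball into itself. Its fixed point $u$ gives a solution $g=\bar g+u$ of \eqref{eq:flow} with $|g(t)-g_0|\le Ct^{\alpha/2}$.

\medskip
\emph{Derivative estimates.} Suppose $u\in X_m^\alpha$ for some $m\ge2$. Then $g\in X_m^0$ and $\hdel g\in X_{m-1}^{\alpha-1}$, so
\[
\Box_gu=F(g)-\Box_g\bar g\in X_{m-1}^{\alpha-2}.
\]
Proposition \ref{prop:linear} with $a=g$ gives $u\in X^\alpha_{m+1}$, with a bound. By induction $\|u\|_{m,\alpha}\le C_m$ for all $m$. Thus $g$ is smooth and
\begin{equation}\label{eq:smoothing}
|\hdel^kg(t)|\le C_kt^{(\alpha-k)/2}\qquad(k\ge1).
\end{equation}
This is (a) when $\delta\le p$. The degenerate case $\delta>p$ is treated after (c).

\medskip
\emph{Proof of (c).} We compare $g$ with its formal Taylor polynomial at $t=0$. Fix $k\geq0$ and an open set $U\Subset M\setminus\Sigma$, and let $N=k+2$. In this step, constants may also depend on $k$, on $g_0$ near $\overline U$, and on the cut-off functions.

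For $1\le j\le N$, the coefficient of $t^{j-1}$ in the Taylor expansion of $\cE(\sum_{i=0}^Nt^ig_i)$ is $jg_j$ plus an expression in $g_0,\dots,g_{j-1}$. So we can choose smooth tensors $g_1,\dots,g_N$ on $M\setminus\Sigma$ successively to make these coefficients vanish. Take $\psi\in C_c^\infty(M\setminus\Sigma;[0,1])$ with $\psi=1$ on $U$, and put
\[
\hat g=\psi\sum_{i=0}^Nt^ig_i+(1-\psi)h,\qquad w=g-\hat g.
\]
We work on a time interval $(0,\tau]$ on which $\hat g\ge(2\Lambda_0)^{-1}h$, and write $X^\beta=\bigcap_mX_m^\beta$. All derivatives of $\hat g$ are bounded, so \eqref{eq:A} holds for all $m$. For every $\phi\in C_c^\infty(U)$, the tensor $\phi w$ lies in $X^0$ and starts from zero, and $\phi\,\cE(\hat g)\in X^{2N}$ by Taylor's formula. By \eqref{eq:diff},
\begin{align*}
\Box_g(\phi w)={}&-\phi\big(\cE(\hat g)+A_1*\hdel w+A_0*w\big)\\
&-2g^{ij}\hdel_i\phi\,\hdel_jw-(g^{ij}\hdel_i\hdel_j\phi)w.
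\end{align*}
Suppose that $0\le\beta\le2N$ and $\phi w\in X^\beta$ for all $\phi\in C_c^\infty(U)$. Using this with a cut-off equal to $1$ near $\operatorname{supp}\phi$, we see that the right-hand side lies in $X^{\beta+\alpha-2}$. Proposition \ref{prop:linear} then gives $\phi w\in X^{\beta+\alpha}$. After finitely many steps $\phi w\in X^{2N}$, so $|\hdel^k(\phi w)|\le Ct^{N-k/2}\le Ct^2$. Hence, on compact subsets of $U$,
\begin{equation}\label{eq:taylor}
|\hdel^k(g(t)-g_0-tg_1)|\le Ct^2\qquad(0<t\le\tau),
\end{equation}
which proves (c).

\medskip
\emph{Proof of (a) when $\delta>p$.} Letting $r\to0$ in (iii) gives $\hdel g_0=0$ almost everywhere, so $g_0$ is smooth and parallel. Each $g_j$ is then built from $g_0^{\pm1}$ and the tensors $\hdel^i\Rm(h)$. The previous step therefore applies with $U=M$ and $\psi=\phi=1$, and gives \eqref{eq:taylor} on all of $M$, with $C$ and $\tau$ depending only on $k$ and the data of the theorem. Using \eqref{eq:smoothing} for $t\ge\tau$, we get $|\hdel^kg(t)|\le C_kt$ on $(0,T]$ for $k\ge1$. This implies (a), since $\gamma-k\le2$.

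\medskip
\emph{Uniqueness.} Let $\hat g$ be another solution as in the statement, extended by $\hat g(0)=g_0$. As $\gamma\ge\alpha$, it satisfies \eqref{eq:smoothing} with some constants. Suppose $\hat g=g$ on $[0,t_0]$, which is true for $t_0=0$. At a fixed point $x$, equation \eqref{eq:flow} gives $|\partial_t\hat g|\le Ct^{\alpha/2-1}$ for as long as $(8\Lambda_0)^{-1}h\le\hat g\le8\Lambda_0h$ at $x$. Since $\hat g(t_0)$ lies between $(4\Lambda_0)^{-1}h$ and $4\Lambda_0h$, this two-sided bound persists up to time $t_0+\tau$, with $\tau>0$ independent of $x$ and $t_0$. Up to that time, $|A_1|\le Ct^{(\alpha-1)/2}$ and $|A_0|\le Ct^{\alpha/2-1}$ in \eqref{eq:diff}, so $g=\hat g$ by Lemma \ref{lem:unique}. Finitely many steps cover the common interval of existence.
\end{proof}

\begin{remark}\label{rem:sharp}
The restriction $\gamma\le3$ cannot be dropped. Take $M$ closed and $g_0=h$ with $\hdel\Ric(h)\not\equiv0$. Then (iii) holds for every $\delta$, and $g_1=-2\Ric(h)$. By \eqref{eq:taylor}, $t^{-1}\hdel g(t)\to-2\hdel\Ric(h)$ as $t\to0$. In view of uniqueness, no solution from $g_0$ satisfies (a) with an exponent $\gamma>3$.
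\end{remark}

\begin{thebibliography}{Ham95}

\bibitem[BCW]{BCW} R. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019), 95--126.

\bibitem[BG]{BG} P. Burkhardt-Guim, \emph{Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow}, Geom. Funct. Anal. 29 (2019), 1703--1772.

\bibitem[CW]{CW} J.-B. Cai and B. Wang, \emph{The Ricci-DeTurck flow on complete manifolds}, arXiv:2603.22834.

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem[Cho]{Chow} T.-K. A. Chow, \emph{Ricci flow on manifolds with boundary with arbitrary initial metric}, J. Reine Angew. Math. 783 (2022), 159--216.

\bibitem[CL]{CL} J. Chu and M.-C. Lee, \emph{Ricci-DeTurck flow from rough metrics and applications}, arXiv:2204.05843.

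\bibitem[DeT]{DeT} D. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. 18 (1983), 157--162.

\bibitem[Eic]{Eic} J. Eichhorn, \emph{The boundedness of connection coefficients and their derivatives}, Math. Nachr. 152 (1991), 145--158.

\bibitem[Fri]{Fri} A. Friedman, \emph{Interior estimates for parabolic systems of partial differential equations}, J. Math. Mech. 7 (1958), 393--417.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GW]{GW} R. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

\bibitem[Ham82]{Ham82} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[Ham95]{Ham95} R. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

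\bibitem[KL]{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.

\bibitem[LSU]{LSU} O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem[LS]{LS} T. Lamm and M. Simon, \emph{Ricci flow of $W^{2,2}$-metrics in four dimensions}, arXiv:2109.08541.

\bibitem[LL]{LL} M.-C. Lee and S. S. Y. Liu, \emph{The Ricci--DeTurck flow from an initial metric with a Morrey-type integrability condition}, Pacific J. Math. 340 (2026), 375--397; arXiv:2407.06575.

\bibitem[Shi]{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem[Sim]{Sim} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002), 1033--1074.

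\end{thebibliography}

\end{document}
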